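\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
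\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a structure theorem for numerical semigroups]{A short proof of the structure theorem for almost symmetric almost complete intersection numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eto, Matsuoka, Moscariello, Numata, Sammartano and Watanabe classified the numerical semigroups that are both almost symmetric and almost complete intersections, in terms of cascade matrices. We give a short proof of their theorem, including the converse and the two uniqueness statements. It has two ingredients.
\begin{enumerate}
\item A syzygy: by computing Tor over a hypersurface, we show that the minimal binomials $F_1,\dots,F_e$ of the toric ideal, suitably ordered and signed, satisfy $x_1F_1+\dots+x_eF_e=0$. This relation determines their shape.
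\item A linear system: in a suitable cyclic order, the generators satisfy $(a_i+1)n_i+n_{i+1}=D$, where $D=1+\prod_i(a_i+1)$. The Ap\'ery set of $D$ is then a box together with one more element, and this gives pseudo-symmetry.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

The toric ideal $I_H$ of a numerical semigroup $H$ of embedding dimension $e$ has height $e-1$. When it needs exactly $e$ generators, $H$ is called an \emph{almost complete intersection}. By Herzog's work \cite{H}, every non-symmetric semigroup with three generators is of this kind. By a theorem of Kunz \cite{Ku}, no symmetric semigroup is. This leads one to ask which almost complete intersections are \emph{almost symmetric}, a weaker condition due to Barucci and Fr\"oberg \cite{BF}.

Eto, Matsuoka, Moscariello, Numata, Sammartano and Watanabe \cite{EMMNSW} recently gave a complete answer, in the language of the row-factorization (RF) matrices of \cite{Mo}. The purpose of this paper is to give a simpler proof of their result.

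For an odd integer $e=2e'+1\ge3$ and a vector $\ba=(a_1,\dots,a_e)$ of positive integers, the \emph{cascade matrix} $\MM(\ba)=(m_{ij})$ is the $e\times e$ matrix with
\[
m_{ij}=\begin{cases}
-1&\text{if } j=i,\\
0&\text{if } j-i\equiv 1,\dots,e' \pmod e,\\
a_j&\text{if } j-i\equiv e'+1,\dots,2e' \pmod e.
\end{cases}
\]
The remaining terminology is recalled in Section~\ref{SecBasic}.

\begin{mainthm}[{\cite[Theorem 1]{EMMNSW}}]\label{main}
Let $H=\langle n_1,\dots,n_e\rangle$ be an almost symmetric almost complete intersection numerical semigroup of embedding dimension $e\ge3$. Let $\alpha_i$ be the least positive integer for which $\alpha_in_i$ has more than one factorization. Then, for a suitable order of the generators,
\begin{enumerate}
\item $H$ is pseudo-symmetric;
\item $e=2e'+1$ is odd;
\item the binomials
\[
x_i^{\alpha_i}-x_{i+1}x_{i+e'+1}^{\alpha_{i+e'+1}-1},\qquad i=1,\dots,e,
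\]
with indices modulo $e$, form the unique minimal set of binomial generators of $I_H$;
\item $\MM(\alpha_1-1,\dots,\alpha_e-1)$ is the unique RF-matrix of $\Fr(H)/2$.
\end{enumerate}
Conversely, let $e\ge3$ be odd, let $\ba\ne(1,1,1)$ be a vector of $e$ positive integers, and let $\MM=\MM(\ba)$. Then
\begin{enumerate}
\item $\det(\MM)>0$;
\item the entries $n_1,\dots,n_e$ of $\det(\MM)\,\MM^{-1}\one$ are positive, where $\one=(1,\dots,1)^\intercal$.
\end{enumerate}
If moreover $\gcd(n_1,\dots,n_e)=1$, then
\begin{enumerate}
\setcounter{enumi}{2}
\item $H=\langle n_1,\dots,n_e\rangle$ is a numerical semigroup of embedding dimension $e$;
\item $H$ is pseudo-symmetric, with $\PF(H)=\{\det(\MM),2\det(\MM)\}$;
\item $H$ is an almost complete intersection;
\item $\MM$ is an RF-matrix of $\det(\MM)$.
\end{enumerate}
\end{mainthm}

The idea of the proof can be seen in the semigroup of \cite[Example 5.9]{EMMNSW}. If its generators are listed as $15,19,11,16,17$, then
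\[
2\cdot15+19=2\cdot19+11=3\cdot11+16=2\cdot16+17=2\cdot17+15=49,
\]
and $49=2\cdot2\cdot3\cdot2\cdot2+1$. The difference of two consecutive monomials in the cyclic list
\[
x_1^2x_2,\quad x_2^2x_3,\quad x_3^3x_4,\quad x_4^2x_5,\quad x_5^2x_1
\]
is a variable times a minimal binomial of $I_H$. Adding the five differences gives a syzygy whose entries are the five variables.

In Section~\ref{SecSyzygy} we show that such a syzygy must exist, before anything is known about the binomials. In Section~\ref{SecLoop} we study systems of equations like the one above, by linear algebra and counting. The two directions of Theorem~\ref{main} follow in Sections~\ref{SecForward} and~\ref{SecConverse}.

To our knowledge, the only earlier proof is the original one. Its forward direction first shows that $I_H$ is generated by critical binomials, using a theorem of Eto \cite{Eto}. It then combines a study of chains of factorizations, results of Nari \cite{N} on gluings, and a comparison of RF-matrices. Here Theorem~\ref{ThmSyzygy} and an argument about a cycle in a graph replace all of these steps. In the original converse, $\det(\MM)>0$ is deduced from a formula for every coefficient of the generic cascade determinant, and $\PF(H)$ is found by inductions on factorizations. Here these steps are replaced by the identity \eqref{EqRows} and by counting one Ap\'ery set. We use no result of \cite{EMMNSW}; the classical facts we rely on are listed in Section~\ref{SecBasic}. The further results of that paper, on cascade polynomials and on the Herzog--Watanabe question, are not reproved.

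Several ideas below have earlier sources. The cyclic order we use appears in \cite[Corollary 5.8]{EMMNSW}, where the syzygy is implicit as a \emph{consequence} of Theorem~\ref{main}. The proof of Proposition~\ref{PropGenerators} is a shortened form of the argument in \cite[Propositions 7.7 and 7.8]{EMMNSW}. Summing the rows of a cascade matrix, and proving that a factorization is unique by checking that no binomial applies to it, are also devices from that paper. The relation between the canonical module and the syzygies of an almost complete intersection goes back to \cite{Ku}. The cokernel of $R\to\omega_R$ is used to detect finite projective dimension in \cite[Section 4]{GTT} and \cite{AKS}, and testing modules over an intermediate hypersurface is familiar from the theory of support varieties \cite{Av}. Finally, the system \eqref{EqLoop} is the one that defines the weights of Koll\'ar's hypersurfaces \cite[Section 5]{Ko}.

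\section{Basic concepts}\label{SecBasic}

This section collects the definitions and the standard facts needed later.

\subsection{Numerical semigroups}
Let $n_1,\dots,n_e$ be positive integers with greatest common divisor $1$, and let $H=\langle n_1,\dots,n_e\rangle\subseteq\N$ be the numerical semigroup they generate. If none of them is redundant, $e$ is the \emph{embedding dimension} of $H$. The homomorphism
\[
\Phi:\Z^e\to\Z,\qquad \Phi(\bu)=u_1n_1+\dots+u_en_e,
\]
is surjective. A \emph{factorization} of $h$ is a vector $\bu\in\N^e$ with $\Phi(\bu)=h$. We write $\be_1,\dots,\be_e$ for the standard basis vectors, and we compare vectors coordinatewise.

The set $\PF(H)$ of \emph{pseudo-Frobenius numbers} consists of the integers $f\notin H$ with $f+n_i\in H$ for all $i$. Its largest element is the \emph{Frobenius number} $\Fr(H)$. The semigroup is \emph{symmetric} if $\PF(H)=\{\Fr(H)\}$, and \emph{pseudo-symmetric} if $\PF(H)=\{\Fr(H)/2,\Fr(H)\}$. It is \emph{almost symmetric} if $\Fr(H)-f\in\PF(H)$ for all $f\in\PF(H)\setminus\{\Fr(H)\}$. An \emph{RF-matrix} of $f\in\PF(H)$ is an $e\times e$ matrix whose $i$-th row is $\bu_i-\be_i$, where $\bu_i$ is a factorization of $f+n_i$.

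For $0\ne D\in H$, the \emph{Ap\'ery set} $\Ap(H,D)=\{h\in H: h-D\notin H\}$ has exactly $D$ elements. Write $b\le_Hc$ if $c-b\in H$. The maximal elements of $\Ap(H,D)$ for this order are the numbers $f+D$ with $f\in\PF(H)$.

\subsection{Semigroup rings}
Let $\Bbbk$ be a field, let $S=\Bbbk[x_1,\dots,x_e]$ be graded by $\deg x_i=n_i$, and let $\mm=(x_1,\dots,x_e)$. The \emph{toric ideal} $I_H$ is the kernel of the map $S\to\Bbbk[t]$ with $x_i\mapsto t^{n_i}$, and the image of this map is $R=\Bbbk[H]$. If $H$ has embedding dimension $e$, then $x_i$ is the only monomial of degree $n_i$, and $I_H\subseteq\mm^2$.

By a \emph{binomial} we mean a difference $\bx^\bu-\bx^\bv$ of two distinct monomials of the same degree. The binomials span $I_H$, and statements about their uniqueness are understood up to sign. A \emph{move} along $\bx^\bu-\bx^\bv$ replaces a monomial $\bx^{\bw+\bu}$ with $\bx^{\bw+\bv}$, or conversely, where $\bw\in\N^e$. The quotient of $S$ by a set of binomials has as a basis the classes of monomials under the corresponding moves. Hence a set of binomials generates $I_H$ if and only if any two monomials of the same degree are connected by its moves. In this case the corresponding vectors $\bu-\bv$ generate $\ker\Phi$.

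\subsection{Classical results}\label{SubsecClassical}
Suppose that $H$ is an almost complete intersection of embedding dimension $e$. We use the following facts.
\begin{enumerate}
\item[(F1)] $H$ is not symmetric \cite{Ku}.
\item[(F2)] If $I_H=(F_1,\dots,F_e)$, then the Koszul homology $\mathrm H_j(F_1,\dots,F_e;S)$ vanishes for $j\ge2$. For $j=1$ it is isomorphic to the canonical module $\Ext_S^{e-1}(R,S)$ \cite[Theorem 1.6.16]{BH}. If the $F_i$ are homogeneous, the isomorphism is graded up to a shift.
\item[(F3)] Up to a shift, the graded canonical module of $R$ is the fractional ideal $K=\sum_{f\in\PF(H)}R\,t^{\Fr(H)-f}$ \cite[(2.1.9)]{GW}.
\end{enumerate}
We also use the Auslander--Buchsbaum--Serre theorem: a Noetherian local ring whose residue field has finite projective dimension is regular \cite[Theorem 2.2.7]{BH}.

\subsection{Convention on indices}
Indices of generators, variables and coordinates are read modulo $e$.

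\section{The variables form a syzygy of the defining ideal}\label{SecSyzygy}

In this section, $H$ is an almost complete intersection of embedding dimension $e\ge3$, and $I=I_H=(F_1,\dots,F_e)$. Let $Z\subseteq S^e$ be the module of syzygies of $F_1,\dots,F_e$. Let $B\subseteq Z$ be generated by the Koszul syzygies $F_i\be_j-F_j\be_i$, so that $Z/B$ is the first Koszul homology. Since $B\subseteq IS^e$, taking the first coordinate modulo $I$ defines an $R$-linear map
\[
\pi:Z/B\longrightarrow R.
\]
In the next lemma the generators $F_i$ need not be homogeneous.

\begin{lem}\label{LemTor}
Let $T=S/(F_1)$. For all $j\gg0$, the map $\pi$ induces an isomorphism $\Tor^T_j(Z/B,\Bbbk)\to\Tor^T_j(R,\Bbbk)$.
\end{lem}

\begin{proof}
As $F_1$ is a non-zerodivisor on $I$, we have $\Tor_j^S(I,T)=0$ for $j>0$. Therefore $I/F_1I$ has finite projective dimension over $T$, and the sequence $0\to Z/B\to S^e/B\to I\to0$ stays exact after tensoring with $T$.

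Modulo $F_1$, the generators of $B$ become, up to sign, $F_i\be_1$ and $F_i\be_j-F_j\be_i$ with $i,j\ge2$. Hence $(S^e/B)\otimes_ST=R\oplus C$, where $C$ is the cokernel of the map $\bigwedge^2T^{e-1}\to T^{e-1}$ in the Koszul complex of $F_2,\dots,F_e$ over $T$. Since $F_1$ annihilates $Z/B$, we get an exact sequence
\[
0\longrightarrow Z/B\longrightarrow R\oplus C\longrightarrow I/F_1I\longrightarrow0,
\]
in which the component $Z/B\to R$ is $\pi$.

By (F2), we have $\mathrm H_j(F_2,\dots,F_e;T)\cong\mathrm H_j(F_1,\dots,F_e;S)=0$ for $j\ge2$. So the truncated Koszul complex is a finite free resolution of $C$ over $T$. Thus $\Tor^T_j(-,\Bbbk)$ vanishes on both $C$ and $I/F_1I$ for $j\gg0$, and the long exact sequence of Tor gives the result.
\end{proof}

The following theorem is the only place where we use the hypothesis of almost symmetry.

\begin{thm}\label{ThmSyzygy}
Assume that $H$ is almost symmetric and that $F_1,\dots,F_e$ are homogeneous. After renumbering the $F_i$, the polynomials $x_1F_1,\dots,x_eF_e$ all have the same degree $d$. They are linearly dependent over $\Bbbk$, and any $e-1$ of them are linearly independent.
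\end{thm}

\begin{proof}
By almost symmetry, the fractional ideal $K$ of (F3) is generated by $1$ and by the elements $t^f$ with $f\in\PF(H)\setminus\{\Fr(H)\}$. There is at least one such $f$ by (F1). Hence
\begin{equation}\label{EqAG}
R\subsetneq K\qquad\text{and}\qquad \mm K\subseteq R.
\end{equation}
Identify $Z/B$ with $K$ by (F2) and (F3). Let $\bg=(g_1,\dots,g_e)\in Z$ be a homogeneous syzygy representing $1\in K$, and let $d$ be its degree, so that $g_iF_i\in S_d$ for all $i$. Each $g_i$ lies in $\mm$, because the $F_i$ generate $I$ minimally.

We claim that $g_1,\dots,g_e$ are linearly independent modulo $\mm^2$. Otherwise, after renumbering, we have $g=g_1+\sum_{i\ge2}\lambda_ig_i\in\mm^2$ for some $\lambda_i\in\Bbbk$. Pass to the generators $F_1$ and $F_i-\lambda_iF_1$, $i\ge2$, of $I$. This is a change of basis of $S^e$, which does not affect $Z/B$, and the first coordinate of $\bg$ becomes $g$. For these generators, the map $\pi:K\to R$ sends $1$ to the class of $g$. Since $K$ is a fractional ideal of the domain $R$, the map $\pi$ is multiplication by $g$.

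Write $g=\sum_ix_ip_i$ with $p_i\in\mm$. By \eqref{EqAG}, multiplication by $p_i$ is a homomorphism $\psi_i:K\to R$, and $\pi=\sum_ix_i\psi_i$. Since $\mm$ annihilates $\Tor^T_j(R,\Bbbk)$, the map $\pi$ induces zero on $\Tor^T_j(-,\Bbbk)$ for every $j$. Lemma~\ref{LemTor} now gives
\[
\Tor_j^T(K,\Bbbk)=\Tor_j^T(R,\Bbbk)=0\qquad\text{for } j\gg0,
\]
and so $\Tor_j^T(K/R,\Bbbk)=0$ for $j\gg0$. By \eqref{EqAG}, the module $K/R$ is a non-zero direct sum of copies of $\Bbbk$. It follows that $T_\mm$ is regular. This is impossible, since $0\ne F_1\in\mm^2$, and the claim is proved.

We return to the original generators. Each $g_i$ is homogeneous and lies in $\mm\setminus\mm^2$, so it has the degree of a variable and is therefore a scalar multiple of that variable. By the claim these variables are distinct. After renumbering the $F_i$, we have $g_i=c_ix_i$ with $c_i\in\Bbbk\setminus\{0\}$. Thus $\deg(x_iF_i)=d$ and $\sum_ic_ix_iF_i=0$.

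Finally, any relation $\sum_ic_i'x_iF_i=0$ with $c_i'\in\Bbbk$ gives a syzygy of degree $d$. Since $K_0=\Bbbk$, this syzygy is congruent to a scalar multiple of $\bg$ modulo $B\subseteq\mm^2S^e$. So $(c_i')$ is proportional to $(c_i)$, and no proper subset of the $x_iF_i$ is dependent.
\end{proof}

\section{Cascade matrices and loop equations}\label{SecLoop}

In this section, we attach a linear system to a vector $\ba$ and describe the semigroup generated by its solution. The results serve both directions of Theorem~\ref{main}.

\begin{note}\label{NotLoop}
For $e\ge3$ and a vector $\ba$ of $e$ positive integers, set
\[
\bz_i=(a_i+1)\be_i+\be_{i+1},\qquad G_i=x_i^{a_i+1}-x_{i+1}^{a_{i+1}}x_{i+2}.
\]
Thus $x_{i+1}G_i=\bx^{\bz_i}-\bx^{\bz_{i+1}}$.
\end{note}

For the rest of the section, $e=2e'+1$ is odd. Let $\LL$ be the matrix with rows $\bz_1,\dots,\bz_e$. Only the identity and one $e$-cycle contribute to its determinant, which is
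\[
D=\det(\LL)=1+\prod_{i=1}^e(a_i+1).
\]
The integer vector $\bn=(n_1,\dots,n_e)^\intercal=\adj(\LL)\one$ is the unique solution of the \emph{loop equations}
\begin{equation}\label{EqLoop}
(a_i+1)n_i+n_{i+1}=D,\qquad i=1,\dots,e.
\end{equation}
Let $\MM'$ be the matrix with rows
\[
\br_i=-\be_i+a_{i+1}\be_{i+1}+a_{i+3}\be_{i+3}+\dots+a_{i+e-2}\be_{i+e-2}.
\]
Each term $a_j\be_j$ with $j\ne i$ occurs in exactly one of $\br_i$ and $\br_{i+1}$, and $a_i\be_i$ occurs in neither. Hence
\begin{equation}\label{EqRows}
\br_i+\br_{i+1}=\ba-\bz_i.
\end{equation}

\begin{rem}\label{RemOrder}
The matrix $\MM'$ is a cascade matrix written in a different order. Since $2(e'+1)\equiv1\pmod e$, we may rename each index $p$ as $i=p(e'+1)$, simultaneously in the variables, the entries of $\ba$ and $\bn$, and the rows and columns. Then $p+2$ becomes $i+1$, while $p+1,p+3,\dots,p+e-2$ become $i+e'+1,i+e'+2,\dots,i+2e'$. So $\MM'$ becomes $\MM(\ba)$, and $G_p$ becomes $x_i^{a_i+1}-x_{i+1}x_{i+e'+1}^{a_{i+e'+1}}$.
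\end{rem}

\begin{lem}\label{LemLinear}
Let $f=\frac12\left(\sum_ia_in_i-D\right)$. Then
\begin{enumerate}
\item $n_i>0$ for all $i$;
\item $\MM'\bn=f\one$ and $\det(\MM')=f$;
\item $f>0$, unless $\ba=(1,1,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $n_i$ be the smallest entry of $\bn$ and $n_j$ the largest. By \eqref{EqLoop}, we have $n_j>0$ and
\[
(a_j+1)n_j+n_i\le D\le(a_i+1)n_i+n_j.
\]
Hence $a_in_i\ge a_jn_j>0$.

(2) Let $\mathbb I$ be the identity matrix, and let $P$ be the permutation matrix whose $i$-th row is $\be_{i+1}$. Since $e$ is odd, $\det(\mathbb I+P)=2$. Regarding $\ba$ as a column, we can write \eqref{EqRows} as
\[
(\mathbb I+P)\,\MM'=\one\ba^\intercal-\LL=-\LL\left(\mathbb I-D^{-1}\bn\ba^\intercal\right).
\]
Applying this to $\bn$ gives $(\mathbb I+P)\MM'\bn=2f\one=(\mathbb I+P)f\one$, so $\MM'\bn=f\one$. Taking determinants gives $2\det(\MM')=-D(1-D^{-1}\ba^\intercal\bn)=2f$.

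(3) Adding the entries of $\MM'\bn=f\one$ gives $ef=\sum_j(e'a_j-1)n_j$. This is positive unless $e'=1$ and all $a_j=1$.
\end{proof}

For the rest of the section, assume that $\gcd(n_1,\dots,n_e)=1$ and let $H=\langle n_1,\dots,n_e\rangle$. This excludes $\ba=(1,1,1)$, for which $\bn=(3,3,3)^\intercal$. So $f$ is a positive integer, and
\[
\Phi(\bz_i)=D,\qquad\Phi(\br_i)=f,\qquad\Phi(\ba)=2f+D.
\]
Consider the box $Q=\{\bu\in\N^e:\bu\le\ba\}$, which has $D-1$ elements.

\begin{lem}\label{LemBox}
The map $\Phi$ is injective on $Q$, and $2f\notin H$.
\end{lem}

\begin{proof}
The lattice spanned by the $\bz_i$ is contained in $\Phi^{-1}(D\Z)$. Both have index $D$ in $\Z^e$, so they are equal. Thus every $\bw\in\Phi^{-1}(D\Z)$ can be written as $\sum_i\lambda_i\bz_i$ with $\lambda_i\in\Z$. Then $\Phi(\bw)=D\sum_i\lambda_i$ and $w_i=(a_i+1)\lambda_i+\lambda_{i-1}$. If $\bw\le\ba$, it follows that
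\begin{equation}\label{EqSign}
\lambda_i>0\quad\Longrightarrow\quad\lambda_{i-1}\le-\lambda_i.
\end{equation}

Suppose that $\bu,\bv\in Q$ and $\Phi(\bu)=\Phi(\bv)$. Then \eqref{EqSign} applies to both $\bw=\bu-\bv$ and $-\bw$. If some $\lambda_i$ were non-zero, the signs of $\lambda_i,\lambda_{i-1},\lambda_{i-2},\dots$ would alternate around a cycle of odd length, which is impossible. Hence $\bu=\bv$.

Suppose that $\bu$ is a factorization of $2f$. Then $\bw=\ba-\bu$ satisfies $\bw\le\ba$ and $\Phi(\bw)=D$, so $\sum_i\lambda_i=1$. But by \eqref{EqSign}, each positive $\lambda_i$ is preceded by a negative term of at least the same absolute value. So $\sum_i\lambda_i\le0$, a contradiction.
\end{proof}

\begin{prop}\label{PropPF}
We have $\Ap(H,D)=\Phi(Q)\cup\{f+D\}$ and $\PF(H)=\{f,2f\}$. In particular, $H$ is pseudo-symmetric.
\end{prop}

\begin{proof}
Since $2f\notin H$, also $f\notin H$. Each $f+n_i=\Phi(\br_i+\be_i)$ is a non-zero element of $H$. Hence $f\in\PF(H)$. It follows that $2f+n_i=f+(f+n_i)\in H$, so $2f\in\PF(H)$ too.

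In particular, $f+D$ and $2f+D$ are distinct maximal elements of $\Ap(H,D)$. Every element of $\Phi(Q)$ is $\le_H\Phi(\ba)=2f+D$, so it belongs to $\Ap(H,D)$ and differs from $f+D$. By Lemma~\ref{LemBox}, the set $\Phi(Q)\cup\{f+D\}$ has $D$ elements. It is therefore the whole Ap\'ery set, and there are no other maximal elements.
\end{proof}

\begin{prop}\label{PropGenerators}
The ideal $I_H$ is generated by $G_1,\dots,G_e$.
\end{prop}

\begin{proof}
By \eqref{EqLoop}, the $G_i$ lie in $I_H$. Call two monomials equivalent if they are connected by moves along the $G_i$. Suppose that some degree contains more than one class, and let $h>0$ be the least such degree. Two monomials of degree $h$ that share a variable are equivalent, as we see by dividing by that variable. Hence, for each class $\mathcal C$ of degree $h$, there is a variable that divides no monomial of $\mathcal C$.

We show that $\mathcal C$ contains some $\bx^\bu$ with $\bu\in Q$. Rotating the indices, we may assume that the missing variable is $x_e$. Let $\bx^\bu$ be the least monomial of $\mathcal C$ in the lexicographic order with $x_1>\dots>x_e$. If $u_i>a_i$, then replacing $x_i^{a_i+1}$ with $x_{i+1}^{a_{i+1}}x_{i+2}$ gives another monomial of $\mathcal C$. None of $x_i,x_{i+1},x_{i+2}$ can be $x_e$, so $1\le i\le e-3$. The new monomial is then smaller than $\bx^\bu$, a contradiction. Thus $\bu\in Q$.

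Two classes of degree $h$ therefore give two vectors of $Q$ with the same image under $\Phi$, contradicting Lemma~\ref{LemBox}.
\end{proof}

\begin{cor}\label{CorUnique}
The following hold.
\begin{enumerate}
\item $H$ has embedding dimension $e$, and $\alpha_i=a_i+1$ for all $i$.
\item $\MM'$ is the unique RF-matrix of $f$.
\item $\{G_1,\dots,G_e\}$ is the unique minimal set of binomial generators of $I_H$. In particular, $H$ is an almost complete intersection.
\end{enumerate}
\end{cor}

\begin{proof}
The terms of the $G_i$ are the $2e$ monomials $x_j^{a_j+1}$ and $x_j^{a_j}x_{j+1}$. A monomial divisible by none of them admits no move, so by Proposition~\ref{PropGenerators} it is the only monomial of its degree. This applies to $x_i^b$ for $1\le b\le a_i$, which together with $G_i\in I_H$ proves (1). It also applies to $\bx^{\br_i+\be_i}$, whose exponent lies in $Q$ and which involves no two consecutive variables. This proves (2).

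None of the $2e$ terms divides another. So the only move available at a term of $G_i$ leads to the other term, and these are the only two monomials of their degree. Any set of binomial generators must connect them. As they are coprime, the set must contain $\pm G_i$. This proves (3).
\end{proof}

\section{Proof of the forward direction of the main theorem}\label{SecForward}

In this section, $H=\langle n_1,\dots,n_e\rangle$ is an almost symmetric almost complete intersection of embedding dimension $e\ge3$. We show that it is one of the semigroups of Section~\ref{SecLoop}.

\begin{prop}\label{PropForward}
The integer $e$ is odd. Moreover, there is a vector $\ba$ of positive integers such that $n_1,\dots,n_e$, suitably ordered, satisfy the loop equations \eqref{EqLoop}.
\end{prop}

\begin{proof}
Choose binomial generators $F_1,\dots,F_e$ of $I_H$, and let their numbering and the degree $d$ be as in Theorem~\ref{ThmSyzygy}. Form the multigraph whose vertices are the monomials of degree $d$ and whose $i$-th edge joins the two terms of $x_iF_i$. A subset of the $x_iF_i$ is linearly dependent exactly when the corresponding edges contain a cycle. So, by Theorem~\ref{ThmSyzygy}, the $e$ edges form one cycle of length $e$. Renumbering the variables and the binomials together along this cycle, we find monomials $y_1,\dots,y_e$ of degree $d$ with
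\[
x_iF_i=\pm(y_{i-1}-y_i),\qquad i=1,\dots,e.
\]
In particular, $x_ix_{i+1}$ divides $y_i$. The terms of $F_1,\dots,F_e$ are the monomials $y_i/x_{i+1}$ and $y_i/x_i$, which are divisible by $x_i$ and by $x_{i+1}$ respectively.

For each $j$, the monomials $x_j^{n_{j+1}}$ and $x_{j+1}^{n_j}$ are connected by moves, so one of these terms is a power of $x_j$. Its exponent is at least $2$, because $I_H\subseteq\mm^2$. Hence, for each $j$, one of the following holds for some $b\ge2$:
\[
(\mathrm A_j)\quad y_j=x_j^{b}x_{j+1},\qquad\qquad(\mathrm B_j)\quad y_{j-1}=x_{j-1}x_j^{b}.
\]
Condition $(\mathrm A_j)$ excludes $(\mathrm B_{j+1})$, and so it implies $(\mathrm A_{j+1})$. Thus either all the $(\mathrm A_j)$ hold or all the $(\mathrm B_j)$ hold. Reversing the cycle exchanges the two cases, so we may assume the first. In terms of Notation~\ref{NotLoop}, there is then a vector $\ba$ of positive integers such that
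\[
y_i=\bx^{\bz_i},\qquad\Phi(\bz_i)=d,\qquad F_{i+1}=\pm G_i\qquad\text{for all } i.
\]

If $e$ were even, we would have $0=\sum_i(-1)^i\Phi(\bz_i)=\sum_i(-1)^ia_in_i$. The monomials $\prod_{i\text{ odd}}x_i^{a_i}$ and $\prod_{i\text{ even}}x_i^{a_i}$ would then have the same degree, although neither admits a move along any $G_i$. Hence $e$ is odd.

Finally, since the $G_i$ generate $I_H$, the vectors $\bz_i-\bz_{i+1}$ generate $\ker\Phi$. So the $\bz_i$ generate $\Phi^{-1}(d\Z)$, which has index $d$ in $\Z^e$. Therefore $d=\det(\LL)=D$, and \eqref{EqLoop} holds.
\end{proof}

\begin{proof}[Proof of the forward direction of Theorem~\ref{main}]
Proposition~\ref{PropForward} gives item (2) and shows that the results of Section~\ref{SecLoop} apply to $H$. Proposition~\ref{PropPF} gives item (1), with $f=\Fr(H)/2$. Items (3) and (4) are Corollary~\ref{CorUnique}, after reordering the generators as in Remark~\ref{RemOrder}.
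\end{proof}

\section{Proof of the converse direction of the main theorem}\label{SecConverse}

It remains to identify the integers $n_i$ of Theorem~\ref{main} with those of Section~\ref{SecLoop}.

\begin{proof}[Proof of the converse direction of Theorem~\ref{main}]
The assertions are unaffected by a simultaneous permutation of the rows and columns of $\MM$. By Remark~\ref{RemOrder}, after permuting the entries of $\ba$ we may therefore replace $\MM$ with $\MM'$. Lemma~\ref{LemLinear} shows that $\det(\MM')=f>0$, and that $\det(\MM')\,(\MM')^{-1}\one$ is the positive solution $\bn$ of \eqref{EqLoop}. This proves items (1) and (2). If $\gcd(n_1,\dots,n_e)=1$, then item (4) is Proposition~\ref{PropPF}, and items (3), (5) and (6) are contained in Corollary~\ref{CorUnique}.
\end{proof}

\begin{thebibliography}{EMMNSW26}

\bibitem[AKS26]{AKS} T. N. An, S. Kumashiro, M. Samanta, \textit{On embeddings of rings into their canonical modules}, arXiv:2609.34395 (2026).

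\bibitem[A89]{Av} L. L. Avramov, \textit{Modules of finite virtual projective dimension}, Invent. Math. \textbf{96} (1989), 71--101.

\bibitem[BF97]{BF} V. Barucci, R. Fr\"oberg, \textit{One-dimensional almost Gorenstein rings}, J. Algebra \textbf{188} (1997), 418--442.

\bibitem[BH98]{BH} W. Bruns, J. Herzog, \textit{Cohen--Macaulay rings}, revised edition, Cambridge Stud. Adv. Math. \textbf{39}, Cambridge University Press (1998).

\bibitem[E04]{Eto} K. Eto, \textit{When is a binomial ideal equal to a lattice ideal up to radical? II}, Toyama Math. J. \textbf{27} (2004), 111--123.

\bibitem[EMMNSW26]{EMMNSW} K. Eto, N. Matsuoka, A. Moscariello, T. Numata, A. Sammartano, K. Watanabe, \textit{The structure of almost symmetric almost complete intersection numerical semigroups}, arXiv:2609.24880 (2026).

\bibitem[GTT15]{GTT} S. Goto, R. Takahashi, N. Taniguchi, \textit{Almost Gorenstein rings -- towards a theory of higher dimension}, J. Pure Appl. Algebra \textbf{219} (2015), 2666--2712.

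\bibitem[GW78]{GW} S. Goto, K. Watanabe, \textit{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem[H70]{H} J. Herzog, \textit{Generators and relations of abelian semigroups and semigroup rings}, Manuscripta Math. \textbf{3} (1970), 175--193.

\bibitem[Ko08]{Ko} J. Koll\'ar, \textit{Is there a topological Bogomolov--Miyaoka--Yau inequality?}, Pure Appl. Math. Q. \textbf{4} (2008), 203--236.

\bibitem[Ku74]{Ku} E. Kunz, \textit{Almost complete intersections are not Gorenstein rings}, J. Algebra \textbf{28} (1974), 111--115.

\bibitem[M16]{Mo} A. Moscariello, \textit{On the type of an almost Gorenstein monomial curve}, J. Algebra \textbf{456} (2016), 266--277.

\bibitem[N13]{N} H. Nari, \textit{Symmetries on almost symmetric numerical semigroups}, Semigroup Forum \textbf{86} (2013), 140--154.

\end{thebibliography}

\end{document}
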